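\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\Sum}{\operatorname{sum}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\und}{\mathrm{undef}}
\newcommand{\cisym}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\wcn}{\mathop{\dot\sim}}
\newcommand{\vvee}{\mathbin{{\backslash}\mspace{-6mu}{\vee}}}
\newcommand{\FOPT}{\mathsf{FOPT}}
\newcommand{\FOPTinc}{\mathsf{FOPT}(\leq^{\delta})}
\newcommand{\FOPTinccond}{\mathsf{FOPT}(\leq^{\delta},\cisym^{\delta}_{\mathrm{c}})}
\newcommand{\FOPTcondineq}{\mathsf{FOPT}(\leq^{\delta}_{\mathrm{c}})}
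\newcommand{\FOrxsum}{\mathsf{FO}_{\Rp}(\times,\SUM)}
\newcommand{\FOrsum}{\mathsf{FO}_{\Rp}(\SUM^{*})}
\newcommand{\FFP}{\mathsf{FFP}_{\R}}

\begin{document}

\begin{frontmatter}

\title{On translating logics for quantitative dependencies into fixed point logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Hannula, Hirvonen and Kontinen: their elementary probabilistic team logics, and the metafinite counterparts of these logics, translate into functional fixed point logic, and hence have polynomial-time data complexity in the BSS model. Two identities for images of weight functions replace the locality, substitution and renaming results of the original proof. Aggregate sums are defined by a one-clause recursion that needs no ranking of tuples, no successor and no initial case.
\end{abstract}

\end{frontmatter}

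\section{Introduction}

This article simplifies the proof that the elementary logics of \emph{probabilistic team semantics} translate into functional fixed point logic. The result is the main theorem of Hannula, Hirvonen and Kontinen \cite{HHK}, and we prove it under the same hypotheses and with the same conclusion.

In team semantics, which goes back to Hodges \cite{Hodges} and V\"a\"an\"anen \cite{Vaananen}, a formula describes a set of assignments. In the probabilistic variant the assignments carry weights \cite{DHKMV}. Building on the logic $\mathsf{FOT}$ of Kontinen and Yang \cite{KY}, the authors of \cite{HHK} introduced three logics whose atoms compare weights of events and whose quantifiers pick a single element for the whole team. They translated these logics into $\FOrxsum$, a logic with products and sums over metafinite structures \cite{GG}. They then translated $\FOrxsum$ into the functional fixed point logic $\FFP$ of Gr\"adel and Meer \cite{GM}, using only the constants $0$ and $1$ \cite[Theorems 7.1 and 8.1]{HHK}. It follows that a BSS machine \cite{BSS} evaluates each fixed formula in polynomial time. We keep these two steps and simplify each of them.

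In \cite{HHK}, the first step rests on three propositions about team semantics: locality, substitution of constants for variables, and renaming of bound variables \cite[Propositions 3.2--3.4]{HHK}. The first two take a structural induction each, and the third is derived from them. We need none of the three. As in \cite[Theorem 3.1]{KY} and \cite{HHK}, we keep the input team fixed and treat the elements picked by the quantifiers as parameters, and our clauses for connectives and quantifiers are the ones used there. The saving comes from viewing the current team as the image of the input team under the map that overwrites the quantified variables. Images compose, which settles the quantifiers, even when they reuse a variable. The weight of an event in an image is the weight of its preimage, which settles all kinds of atoms at once.

The substance of the second step is to define a sum by a fixed point. The term in \cite{HHK} relies on a definable numbering of tuples, locates the predecessor of a tuple by arithmetic on these numbers, and has a separate summand for the first tuple. Later work on second-order logics over the reals also defines sums by stepping through tuples \cite{HHKMMV,MW}. We instead sum over one variable at a time, by the recursion
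\[
Z(x)\leftarrow i(x)+\max_{y}\bigl(\chi[y\prec x]\times Z(y)\bigr),
\]
where $\prec$ is a linear order. Partial sums of non-negative numbers do not decrease, so the maximum selects the previous partial sum, and at the least element it is $0$. This is the textbook recurrence for a heaviest path in an acyclic graph (see, e.g., \cite[Section 24.2]{CLRS}). Monotonicity of the partial sums is also used in \cite{HHK}, but only to read off the last one.

Section \ref{sec:prel} contains the definitions, and Sections \ref{sec:team} and \ref{sec:ffp} contain the two steps. The main theorem is Theorem \ref{thm:main}. Along the way we recover the equi-expressivity result of \cite{HHK}. The proofs use no result from the literature; in particular, they do not use the theorem of \cite{GM} that $\FFP$ captures polynomial time.

\section{Preliminaries}\label{sec:prel}

The logics defined in this section are those of \cite{HHK}. Let $\tau$ be a finite relational vocabulary containing $=$ (for constants, see Remark \ref{rem:syntax}). Throughout, $\mA$ is a $\tau$-structure with a finite nonempty domain $A$, and $\lambda$ ranges over atomic $\tau$-formulas. The assignment $s(a/x)$ sends $x$ to $a$ and agrees with $s$ elsewhere.

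\subsection{Logics in probabilistic team semantics}

A \emph{probabilistic team} over a finite set $D$ of variables is a function $\X\colon A^D\to\Rp$. It is \emph{empty} if it is identically zero. The \emph{image} of $\X$ under a map $h\colon A^D\to A^{D'}$ is the team
\[
s'\mapsto\sum_{s\,:\,h(s)=s'}\X(s)
\]
over $D'$. The team $\X(a/x)$ is the image of $\X$ under $s\mapsto s(a/x)$, where $x$ may or may not belong to $D$.

Let $\delta::=\lambda\mid\neg\delta\mid\delta\wedge\delta$. The \emph{weight} $w_{\X}(\delta)$ is the sum of $\X(s)$ over all $s$ with $\mA\models_s\delta$. There are four kinds of atoms. With $w=w_{\X}$, the atom on the left is satisfied by $\X$ in $\mA$ exactly when the condition on the right holds:
\begin{equation}\label{eq:atoms}
\begin{array}{l@{\qquad\quad}l}
\delta & w(\neg\delta)\leq w(\delta\wedge\neg\delta),\\[2pt]
\delta_0\leq\delta_1 & w(\delta_0)\leq w(\delta_1),\\[2pt]
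\delta_1\cisym_{\delta_0}\delta_2 & w(\delta_0\wedge\delta_1)\times w(\delta_0\wedge\delta_2)=w(\delta_0)\times w(\delta_0\wedge\delta_1\wedge\delta_2),\\[2pt]
(\delta_0|\delta_1)\leq(\delta_2|\delta_3) & w(\delta_0\wedge\delta_1)\times w(\delta_3)\leq w(\delta_2\wedge\delta_3)\times w(\delta_1).
\end{array}
\end{equation}
The first condition says that $w(\neg\delta)=0$, that is, that every assignment of positive weight satisfies $\delta$.

We write $\FOPT$ for the closure of these atoms under $\wcn$, $\wedge$, $\vvee$, $\exists^1$ and $\forall^1$, with the following semantics:
\begin{itemize}
\item $\mA\models_{\X}\wcn\phi$ iff $\X$ is empty or $\mA\not\models_{\X}\phi$;
\item $\mA\models_{\X}\phi\wedge\psi$ (resp.\ $\phi\vvee\psi$) iff $\X$ satisfies both (resp.\ at least one) of $\phi$ and $\psi$;
\item $\mA\models_{\X}\exists^1x\,\phi$ (resp.\ $\forall^1x\,\phi$) iff $\mA\models_{\X(a/x)}\phi$ for some (resp.\ every) $a\in A$.
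\end{itemize}
The logics $\FOPTinc$, $\FOPTinccond$ and $\FOPTcondineq$ of \cite{HHK} are the fragments of $\FOPT$ that use, respectively, the first two, the first three, and the first and last kinds of atoms.

\subsection{Logics over metafinite structures}

An \emph{$\Rp$-structure} is a pair $(\mA,f)$ with $f\colon A^k\to\Rp$. The numerical terms and the formulas of $\FOrxsum$ are
\[
i::=f(\bar y)\mid i\times i\mid\SUM_{\bar x}(i,\gamma),
\qquad
\psi::=\lambda\mid i\leq i\mid\neg\psi\mid\psi\wedge\psi\mid\psi\vee\psi\mid\exists x\,\psi\mid\forall x\,\psi,
\]
where $\gamma$ is a quantifier-free $\tau$-formula and $\bar x$ is a possibly empty tuple of distinct variables. Variables range over $A$, and $[i]_s$ denotes the value of $i$ under $s$. The value $[\SUM_{\bar x}(i,\gamma)]_s$ is the sum of $[i]_{s(\bar a/\bar x)}$ over all $\bar a$ with $\mA\models_{s(\bar a/\bar x)}\gamma$. The other constructs have their usual meaning, and $i=j$ abbreviates $i\leq j\wedge j\leq i$. The fragment $\FOrsum$ compares only terms of the form $\SUM_{\bar x}(f(\bar y),\gamma)$, where the variables $\bar y$ are distinct and include $\bar x$.

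A team $\X$ over $\{v_1,\dots,v_k\}$ is represented by the function $f_{\X}\colon A^k\to\Rp$ given by $f_{\X}(s(\bar v))=\X(s)$.

\subsection{Functional fixed point logic}

A \emph{ranking} is a bijection $E\colon A\to\{0,\dots,|A|-1\}$. A \emph{ranked algebra} of $(\mA,f)$ consists of the set $A$ and the following real-valued functions: $f$, a ranking $E$, and the characteristic function $\chi_R$ of each relation $R$ of $\mA$.

The terms of $\FFP$ are built from the constants $0$ and $1$ and from function symbols applied to variables, using $+$, $-$, $\times$, $/$, the function $\sgn\colon\R\to\{-1,0,1\}$, maxima $\max_x$ over $A$, and fixed points
\[
\mathbf{fp}[Z(\bar z)\leftarrow j](\bar y).
\]
Here $Z$ is a new function symbol that may occur in the term $j$, and the free variables of $j$ are among $\bar z$. The fixed point is computed in stages. The partial function $Z^0$ is nowhere defined. The function $Z^{r+1}$ agrees with $Z^r$ wherever $Z^r$ is defined, and elsewhere takes the possibly undefined value of $j$, with $Z$ read as $Z^r$. The stages reach a limit $Z^\infty$ after at most $|A|^{|\bar z|}$ steps, and the value of the term under $s$ is $Z^\infty(s(\bar y))$. Of the rules for undefined values we need only that
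\[
c+\und=\und\quad(c\in\R),\qquad 0\times\und=0,\qquad 1\times\und=\und,
\]
and that a maximum is undefined if one of its arguments is.

\section{Translation from $\FOPT$ to $\FOrxsum$}\label{sec:team}

The translation writes each weight in \eqref{eq:atoms} as a sum over the input team.

\begin{theorem}\label{thm:team}
For every $\FOPT$-formula $\phi$ with free variables in $D=\{v_1,\dots,v_k\}$ there is an $\FOrxsum$-sentence $\psi_\phi$ such that, for all $\mA$ and all probabilistic teams $\X$ over $D$,
\[
\mA\models_{\X}\phi\iff(\mA,f_{\X})\models\psi_\phi.
\]
If $\phi$ belongs to $\FOPTinc$, then $\psi_\phi$ belongs to $\FOrsum$.
\end{theorem}

\begin{proof}
Take new variables $u_1,\dots,u_k,z$. Below, $V$ is a finite set of variables containing none of these; it records which variables have been quantified so far. Obtain $\delta_V$ from $\delta$ by replacing each $v_j\notin V$ with $u_j$, and put
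\[
W_V(\delta):=\SUM_{\bar u}(f(\bar u),\delta_V),
\qquad
\varepsilon:=\forall z\,\bigl(W_\varnothing(z=z)\leq W_\varnothing(\neg z=z)\bigr).
\]
The sentence $\varepsilon$ says that $\X$ is empty. For an atom $\theta$, let $\theta^V$ be its condition in \eqref{eq:atoms} with $W_V$ in place of $w$. For the other formulas, let
\begin{gather*}
(\wcn\theta)^V:=\varepsilon\vee\neg\theta^V,\qquad
(\theta\wedge\eta)^V:=\theta^V\wedge\eta^V,\qquad
(\theta\vvee\eta)^V:=\theta^V\vee\eta^V,\\
(\exists^1x\,\theta)^V:=\exists x\,\theta^{V\cup\{x\}},\qquad
(\forall^1x\,\theta)^V:=\forall x\,\theta^{V\cup\{x\}}.
\end{gather*}
Set $\psi_\phi:=\phi^\varnothing$. Products arise only from the last two kinds of atoms, which gives the final assertion.

For $s\colon D\to A$ and $t\colon V\to A$, let $s[t]$ be the assignment that agrees with $t$ on $V$ and with $s$ on $D\setminus V$. Let $\X[t]$ be the image of $\X$ under $s\mapsto s[t]$. Since $s[t](a/x)=s[t(a/x)]$ and images compose,
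\begin{equation}\label{eq:compose}
\X[t](a/x)=\X[t(a/x)].
\end{equation}
If the variables of $\delta$ lie in $D\cup V$, then each has the same value under $s[t]$ as its replacement in $\delta_V$ has under $t(s(\bar v)/\bar u)$. Hence
\begin{equation}\label{eq:weight}
w_{\X[t]}(\delta)=\sum_{s\,:\,\mA\models_{s[t]}\delta}\X(s)=[W_V(\delta)]_t .
\end{equation}

We now show by induction on the subformulas $\theta$ of $\phi$ that
\[
\mA\models_{\X[t]}\theta\iff(\mA,f_{\X})\models_t\theta^V
\]
for all $V$ and $t\colon V\to A$ such that $D\cup V$ contains the free variables of $\theta$. For atoms, apply \eqref{eq:weight}. For quantifiers, apply \eqref{eq:compose} and the induction hypothesis for $t(a/x)$. For $\wcn$, note that $\X[t]$ has the same total weight as $\X$, so it is empty exactly when $\varepsilon$ holds. The cases $\wedge$ and $\vvee$ are immediate. For $V=\varnothing$ we have $\X[t]=\X$, and the theorem follows.
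\end{proof}

Reading the translation backwards shows that $\FOPTinc$ and $\FOrsum$ are equi-expressive. This is not needed for the main theorem. The rewriting of sums in the proof is that of \cite[Lemma 7.4]{HHK}.

\begin{cor}\label{cor:equi}
For every $\FOrsum$-sentence $\psi$ with a $k$-ary $f$ there is an $\FOPTinc$-formula $\phi(v_1,\dots,v_k)$ such that $\mA\models_{\X}\phi\iff(\mA,f_{\X})\models\psi$ for all $\mA$ and all nonempty $\X$ over $\{v_1,\dots,v_k\}$.
\end{cor}

\begin{proof}
We may assume that none of $\bar v,\bar u,z$ occurs in $\psi$. For a term $\SUM_{\bar x}(f(\bar y),\gamma)$ of $\psi$, form $\delta$ from $\gamma$ as follows: eliminate $\vee$, replace $y_j$ with $v_j$ for each $y_j$ in $\bar x$, and add a conjunct $v_j=y_j$ for each $y_j$ not in $\bar x$. The added conjuncts fix the coordinates that were not summed over, so the term has the same value as $W_V(\delta)$ whenever $V$ contains no $v_j$. Obtain $\phi$ from $\psi$ by replacing each comparison of two sums with the corresponding atom $\delta_0\leq\delta_1$, and the remaining symbols $\neg,\vee,\exists,\forall$ with $\wcn,\vvee,\exists^1,\forall^1$.

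No $v_j$ is quantified in $\phi$. Thus, up to terms of equal value, $\psi_\phi$ differs from $\psi$ only in the disjuncts $\varepsilon$ and in having $W_V(\neg\lambda)\leq W_V(\lambda\wedge\neg\lambda)$ in place of each atom $\lambda$ outside the sums. If $\X$ is nonempty, then $\varepsilon$ is false. Moreover, as $\lambda$ contains no $v_j$, the value of $W_V(\neg\lambda)$ is $0$ when $\lambda$ holds and is the positive total weight of $\X$ otherwise. So $\psi_\phi$ and $\psi$ have the same truth value, and Theorem \ref{thm:team} applies.
\end{proof}

\section{Translation from $\FOrxsum$ to $\FFP$}\label{sec:ffp}

For terms $i$ and $j$ with real values, the term
\[
\chi[i\leq j]:=\sgn(1+\sgn(j-i))
\]
equals $1$ if $i\leq j$ and $0$ otherwise; this identity appears, e.g., in \cite{BV}. Hence $\chi[y\prec x]:=1-\chi[E(x)\leq E(y)]$ is the characteristic function of the strict order given by the ranking.

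Let $i$ be an $\FFP$-term, let $\bar z$ list its free variables other than $x$, and let $y$ and $Z$ be new. Define
\[
\Sum_x i:=\max_x\ \mathbf{fp}\Bigl[Z(x,\bar z)\leftarrow i+\max_y\bigl(\chi[y\prec x]\times Z(y,\bar z)\bigr)\Bigr](x,\bar z).
\]

\begin{lem}\label{lem:sum}
In any ranked algebra in which all values of $i$ are defined and non-negative,
\[
[\Sum_x i]_s=\sum_{a\in A}[i]_{s(a/x)}.
\]
\end{lem}

\begin{proof}
The recursion does not change $\bar z$, so we fix its value $s(\bar z)$ and omit it. List $A$ as $a_1\prec\dots\prec a_n$ and put $S_m:=\sum_{l=1}^{m}[i]_{s(a_l/x)}$. Then $0=S_0\leq S_1\leq\dots\leq S_n$. We show by induction on $r\leq n$ that $Z^r(a_m)$ equals $S_m$ for $m\leq r$ and is undefined for $m>r$.

This holds for $r=0$. Assume it for some $r<n$. The values at $a_1,\dots,a_r$ are kept in the next stage. At $x=a_{r+1}$, the product $\chi[y\prec x]\times Z^r(y)$ takes the values $S_1,\dots,S_r$ for $y\prec x$, and the value $0$ for all other $y$, including $y=x$. Its maximum is therefore $S_r$, and $Z^{r+1}(a_{r+1})=S_{r+1}$. At any later $x$, the product for $y=a_{r+1}$ is $1\times\und$, so $Z^{r+1}(x)$ is undefined.

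Thus $Z^\infty(a_m)=S_m$ for all $m$, and the outer maximum is $S_n$.
\end{proof}

With the lemma, every construct of $\FOrxsum$ becomes an abbreviation for an $\FFP$-term, and the main theorem follows.

\begin{theorem}[Hannula, Hirvonen and Kontinen]\label{thm:main}\leavevmode
\begin{itemize}
\item[(i)] For every $\FOrxsum$-formula $\psi$ there is an $\FFP$-term $\psi^*$ such that, for every $\Rp$-structure $(\mA,f)$, every ranked algebra of it and every assignment $s$,
\[
(\mA,f)\models_s\psi\iff[\psi^*]_s=1.
\]
\item[(ii)] For every $\FOPT$-formula $\phi(v_1,\dots,v_k)$ there is a closed $\FFP$-term $i_\phi$ such that, for every $\mA$, every probabilistic team $\X$ over $\{v_1,\dots,v_k\}$ and every ranked algebra of $(\mA,f_{\X})$,
\[
\mA\models_{\X}\phi\iff[i_\phi]=1.
\]
\item[(iii)] The data complexity of both logics is in $\mathrm{P}^0_{\R}$: each fixed formula can be evaluated in polynomial time by a BSS machine whose only constants are $0$ and $1$.
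\end{itemize}
\end{theorem}

\begin{proof}
(i) Express $\vee$ and $\forall$ by $\neg$, $\wedge$ and $\exists$. Translate terms and formulas as follows, with the usual clauses for connectives and quantifiers \cite{GM,HHK}:
\begin{gather*}
f(\bar y)^*:=f(\bar y),\qquad
(i\times j)^*:=i^*\times j^*,\qquad
\SUM_{x_1\dots x_m}(i,\gamma)^*:=\Sum_{x_1}\cdots\Sum_{x_m}(\gamma^*\times i^*),\\
R(\bar y)^*:=\chi_R(\bar y),\qquad
(i\leq j)^*:=\chi[i^*\leq j^*],\\
(\neg\psi)^*:=1-\psi^*,\qquad
(\psi\wedge\eta)^*:=\psi^*\times\eta^*,\qquad
(\exists x\,\psi)^*:=\max_x\psi^*.
\end{gather*}
By simultaneous induction, $i^*$ has the same non-negative value as $i$, and $\psi^*$ has the value $1$ if $\psi$ holds and $0$ otherwise. In the case of $\SUM$, the term $\gamma^*\times i^*$ is everywhere defined and non-negative by the induction hypothesis. Summing preserves both properties, so Lemma \ref{lem:sum} applies $m$ times. The other cases are immediate.

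(ii) Take $i_\phi:=(\psi_\phi)^*$, with $\psi_\phi$ from Theorem \ref{thm:team}.

(iii) The input consists of the tables of the relations and of $f$ (or $\X$), listed according to some enumeration of $A$. This enumeration provides a ranking. Let $n=|A|$. A fixed $\FFP$-term is evaluated by following its definition, with a flag for undefined values. A maximum takes $n$ evaluations of its body, and a fixed point of arity $r$ takes at most $n^r$ stages of $n^r$ evaluations each. By induction on the term, the time is polynomial in $n$, and no constants other than $0$ and $1$ are used.
\end{proof}

\begin{rem}\label{rem:syntax}
The grammar for $\FFP$ in \cite{HHK} applies function symbols only to distinct variables. To meet this requirement for $g=f$ or $g=\chi_R$, remove a repeated argument $x$ by writing $\max_y(\chi_=(x,y)\times g(\dots,y,\dots))$ with $y$ new. This is correct because $g\geq0$. If $\tau$ has constant symbols, Section \ref{sec:team} is unchanged. A constant $c$ is then represented in the algebra by the characteristic function $\chi_c$ of its singleton, and an argument $c$ is removed in the same way, with $\chi_c(y)$ in place of $\chi_=(x,y)$.
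\end{rem}

\section{Conclusion}

We have derived the translation theorem of \cite{HHK} and its complexity bound from the identities \eqref{eq:compose} and \eqref{eq:weight} and from Lemma \ref{lem:sum}. The resulting terms contain no division and use the ranking only to compare two elements, so they remain correct when $E$ is any injective function from $A$ to $\R$. The argument does not address the two questions raised in \cite{HHK}, on the exact data complexity of these logics and on axiomatizing their fragments.

\end{document}
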